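\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\theoremstyle{definition}
\newtheorem{oss}{Remark}

\numberwithin{equation}{section}
\allowdisplaybreaks[4]

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{\large\textbf{A SHORT PROOF OF GLOBAL EXISTENCE FOR A\\
NONLOCAL CAHN-HILLIARD-NAVIER-STOKES SYSTEM}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The nonlocal version of model H couples the Navier-Stokes equations with a
convective nonlocal Cahn-Hilliard equation. Colli, Frigeri and Grasselli
proved that it has global weak solutions in two and three dimensions, for
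smooth potentials of polynomial growth and all initial data of finite energy.
We give a simpler proof of their theorem, with the same assumptions and all of
its conclusions. The Galerkin ansatz is made on the monotone part of the
chemical potential instead of the order parameter. The initial datum then
needs no smoothing, so there is only one passage to the limit. In that limit a
single monotonicity inequality gives strong convergence and identifies the
nonlinear term. The existence proof also extends to Lipschitz domains and to
potentials of superpolynomial growth.
\end{abstract}

\section{Introduction}

In model H (see \cite{HH,GPV}) an isothermal mixture of two incompressible
fluids is described by a velocity $u$ and an order parameter $\varphi$. The
flow transports $\varphi$, which acts back on it through a capillary force.
Both this force and the diffusion of $\varphi$ are determined by the chemical
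potential $\mu$, the first variation of a free energy. For the nonlocal free
energy of Giacomin and Lebowitz \cite{GL}, with an even interaction kernel $J$
and a potential $F$, one obtains
\begin{align}
&\varphi_t+u\cdot\nabla\varphi=\Delta\mu,\qquad
 \mu=a\varphi-J\ast\varphi+F'(\varphi),\label{sy1}\\
&u_t-\nu\Delta u+(u\cdot\nabla)u+\nabla\pi=\mu\nabla\varphi+h,\qquad
 \operatorname{div}u=0,\\
&\frac{\partial\mu}{\partial n}=0,\quad u=0
 \quad\mbox{on }\partial\Omega\times(0,T),\\
&u(0)=u_0,\quad\varphi(0)=\varphi_0\quad\mbox{in }\Omega.\label{sy4}
\end{align}
Here $\Omega\subset\R^d$, $d=2,3$, is a bounded smooth domain, $\nu>0$ is the
viscosity, $\pi$ is the pressure, $h$ is an external force, and
\[
(J\ast\varphi)(x):=\int_\Omega J(x-y)\varphi(y)\,dy,\qquad
a(x):=\int_\Omega J(x-y)\,dy.
\]

The basic existence theorem for \eqref{sy1}--\eqref{sy4} is due to Colli,
Frigeri and Grasselli \cite[Theorem 1]{CFG}. It underlies the later work on
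attractors \cite{FG1} and on singular potentials \cite{FG2}. Its proof expands
$\varphi$ in Neumann eigenfunctions. Since it is not clear that projecting
$\varphi_0$ keeps $\int_\Omega F(\varphi_0)$ under control, the problem is
first solved for $\varphi_0\in H^2(\Omega)$ satisfying the Neumann condition.
Finite energy data are then reached by a second approximation. At both levels
one bounds $\nabla\varphi$ and the time derivatives, and applies a compactness
theorem of Aubin-Lions type. The most economical version of this argument
known to us is that of Frigeri, Grasselli and Rocca \cite[Section 3]{FGR},
whose Galerkin scheme has an exact energy identity. It retains the two levels
and all the estimates just mentioned. For a related model with singular
kernels, an implicit time discretization is used in \cite{AT}.

Our proof starts from a different choice of the finite-dimensional unknown. We
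require
\[
\rho=a\varphi+F'(\varphi)
\]
to be a polynomial in $x$, and we recover $\varphi$ by inverting this relation
pointwise. Such a $\varphi$ minimizes the convex part of the energy among all
functions with the same moments. In particular, matching the moments of
$\varphi_0$ does not increase that part of the energy, however rough
$\varphi_0$ is. This removes the second approximation. Moreover, the strongly
monotone relation between $\varphi$ and $\rho$ holds exactly for the
approximate solutions, and this is enough to pass to the limit. We need
neither eigenfunctions nor the Aubin-Lions theorem, and we estimate neither
the gradient of the approximate order parameter nor the dual norms of the
approximate time derivatives. The regularity of $\varphi$, $\varphi_t$ and
$u_t$ is read off from the limit equations. The only price is an elementary
lemma on a convex function of finitely many variables (Lemma \ref{closure}).

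The ingredients have well-known sources. Discretizing the variable dual to the
conserved one is familiar from doubly nonlinear equations \cite{AL} and from
entropy methods \cite{Ju}. Egger \cite{Eg} shows in general that Galerkin
schemes of this kind inherit the dissipation identity of a convex energy.
Lemma \ref{closure} is an instance of the entropy-based moment closure of
kinetic theory \cite{Le}. We extract a subsequence as Hopf \cite{Ho} did for
the Navier-Stokes equations, and we identify its limit by a form of Minty's
argument \cite{Mi}. The cancellation of the coupling terms and the use of the
growth assumptions on $F$ are as in \cite{CFG}. Our contribution is to adapt
the dual scheme to the nonconvex nonlocal energy and to derive from it the
whole of \cite[Theorem 1]{CFG}.

\section{Notation and functional setup}

Let $H:=L^2(\Omega)$ and $V:=H^1(\Omega)$. We denote by $G_{div}$ and
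$V_{div}$ the closures of $\{v\in C_0^\infty(\Omega)^d:\operatorname{div}v=0\}$
in $L^2(\Omega)^d$ and $H^1_0(\Omega)^d$, respectively. On a bounded Lipschitz
domain, $V_{div}$ consists of all the divergence-free fields in
$H^1_0(\Omega)^d$ (see \cite[Chap.~I, Theorem 1.6]{T}). The symbols
$\|\cdot\|$ and $(\cdot,\cdot)$ always refer to $L^2(\Omega)$, for scalar and
vector functions alike.

For $s\geq0$ we put $V_s:=D(B^{s/2})$, where $B=-\Delta+I$ with homogeneous
Neumann conditions. These spaces enter only in the last step of the proof. We
use there that $V_s\hookrightarrow H^s(\Omega)$, and that
$\partial\psi/\partial n=0$ on $\partial\Omega$ for $\psi\in V_s$, $s\geq2$.

It is convenient to treat the two evolution equations as one. We set
\[
\cH:=G_{div}\times H,\qquad \cV:=V_{div}\times V.
\]
The embeddings $\cV\hookrightarrow\cH\hookrightarrow\cV'$ are dense and
compact. For $w=[\tilde u,\varphi]$, $z=[u,\mu]$ and $\zeta=[v,\psi]$ we define
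\begin{align*}
\cA(z,\zeta)&:=\nu(\nabla u,\nabla v)+(\nabla\mu,\nabla\psi),\\
\cB(w,z,\zeta)&:=\int_\Omega(\tilde u\cdot\nabla)u\cdot v
+\int_\Omega\varphi\,(v\cdot\nabla\mu-u\cdot\nabla\psi).
\end{align*}
The form $\cB$ is trilinear, and
\begin{equation}\label{Bbound}
|\cB(w,z,\zeta)|\leq c\int_\Omega|w|\big(|\nabla z||\zeta|+|z||\nabla\zeta|\big).
\end{equation}
If $z\in\cV$ is smooth and $\tilde u\in V_{div}$, then $\cB(w,z,z)=0$. Indeed,
the first integral vanishes by integration by parts, and the second integrand
is zero.

Besides the Sobolev and Poincar\'e inequalities, we use two textbook facts.
The first is the Gagliardo-Nirenberg inequality in the form
\begin{equation}\label{GN}
\|f\|_{L^{\hat q}}\leq c\|f\|^{1-d/q}\|f\|_V^{d/q},\qquad
\frac1{\hat q}+\frac1q=\frac12,\quad d<q\leq\infty.
\end{equation}
The second is the description of $V$ by translations
\cite[Proposition 9.3]{Br}. Every $f\in V$ satisfies
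\begin{equation}\label{transl}
\|f(\cdot+e)-f\|_{L^2(\omega)}\leq L|e|\qquad
\mbox{for all }\omega\Subset\Omega,\ |e|<\operatorname{dist}(\omega,\partial\Omega),
\end{equation}
with $L=\|\nabla f\|$. Conversely, if $f\in H$ satisfies \eqref{transl}, then
$f\in V$ and $\|\nabla f\|\leq cL$.

The letters $c$ and $N$ denote constants which may change from line to line.
They are independent of $t$ and of the approximation index $n$, and $N$ may
depend on the data and on $T$.

\section{Main result}

Our assumptions are those of \cite{CFG}.
\begin{description}
\item[(H1)] $J\in W^{1,1}(\R^d)$ is even, and $a\geq0$ a.e. in $\Omega$.
\item[(H2)] $F\in C^2(\R)$ and, for some $c_0>0$, we have
$F''(s)+a(x)\geq c_0$ for all $s\in\R$ and a.e. $x\in\Omega$.
\item[(H3)] $F(s)\geq c_1s^2-c_2$ on $\R$, for some
$c_1>\frac12\|J\|_{L^1(\R^d)}$ and $c_2\in\R$.
\item[(H4)] $|F'(s)|^p\leq c_3|F(s)|+c_4$ on $\R$, for some $p\in(1,2]$,
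$c_3>0$ and $c_4\geq0$.
\item[(H5)] $h\in L^2(0,T;V_{div}')$ for every $T>0$.
\end{description}

\begin{oss}\label{kernel}
Write $K\varphi:=J\ast\varphi$. By (H1) and Young's inequality, $K$ is
self-adjoint on $H$ with norm at most $\|J\|_{L^1}$. It is also bounded from
$H$ to $V$, with $\nabla K\varphi=\nabla J\ast\varphi$, and hence compact on
$H$. Likewise $|\nabla a|\leq\|\nabla J\|_{L^1}$ on $\R^d$. Thus $a$ is
Lipschitz continuous, and (H2) holds at every $x\in\overline\Omega$.
\end{oss}

\begin{defn}\label{weak}
Let $u_0\in G_{div}$, $\varphi_0\in H$ with $F(\varphi_0)\in L^1(\Omega)$, and
$T>0$. A pair $w=[u,\varphi]$ is a weak solution to \eqref{sy1}--\eqref{sy4}
on $[0,T]$ if
\begin{itemize}
\item setting $\rho:=a\varphi+F'(\varphi)$ and $\mu:=\rho-J\ast\varphi$, we have
\begin{align}
&w\in L^\infty(0,T;\cH)\cap L^2(0,T;\cV),\qquad\mu\in L^2(0,T;V),\label{reg1}\\
&w_t\in L^\sigma(0,T;\cV')\quad
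\begin{cases}\mbox{for }\sigma=4/3,&\mbox{if }d=3,\\
\mbox{for all }\sigma\in(1,2),&\mbox{if }d=2;\end{cases}\label{reg2}
\end{align}
\item for a.e. $t\in(0,T)$, all $\psi\in V$ and all $v\in V_{div}$,
\begin{align}
&\langle\varphi_t,\psi\rangle+(\nabla\rho,\nabla\psi)
=(\varphi u,\nabla\psi)+(\nabla J\ast\varphi,\nabla\psi),\label{wf1}\\
&\langle u_t,v\rangle+\nu(\nabla u,\nabla v)+\int_\Omega(u\cdot\nabla)u\cdot v
=-\int_\Omega\varphi\,v\cdot\nabla\mu+\langle h,v\rangle;\label{wf2}
\end{align}
\item $w$ is weakly continuous from $[0,T]$ to $\cH$, and
$w(0)=w_0:=[u_0,\varphi_0]$.
\end{itemize}
\end{defn}

\begin{oss}
This is \cite[Definition 1]{CFG}, written for the pair $w$. With $z:=[u,\mu]$,
equations \eqref{wf1} and \eqref{wf2} are together equivalent to
\begin{equation}\label{wf}
\langle w_t,\zeta\rangle+\cA(z,\zeta)+\cB(w,z,\zeta)=\langle h,v\rangle,
\qquad\forall\zeta=[v,\psi]\in\cV.
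\end{equation}
\end{oss}

The total energy of $w=[u,\varphi]$ is
\[
\cE(w):=\frac12\|u\|^2
+\frac14\int_\Omega\int_\Omega J(x-y)(\varphi(x)-\varphi(y))^2\,dxdy
+\int_\Omega F(\varphi).
\]

\begin{thm}[Colli, Frigeri and Grasselli]\label{main}
Assume (H1)--(H5), and let $u_0\in G_{div}$ and $\varphi_0\in H$ with
$F(\varphi_0)\in L^1(\Omega)$. For each $T>0$, problem
\eqref{sy1}--\eqref{sy4} has a weak solution $w=[u,\varphi]$ on $[0,T]$ such
that, for every $t\in[0,T]$,
\begin{equation}\label{ei}
\cE(w(t))+\int_0^t\big(\nu\|\nabla u\|^2+\|\nabla\mu\|^2\big)d\tau
\leq\cE(w_0)+\int_0^t\langle h,u\rangle\,d\tau.
\end{equation}
Moreover, with $s_p:=\frac{(4-d)p+2d}{2p}$, the following hold.
\begin{itemize}
\item[(i)] If $1<p<\frac d{d-1}$, then $\varphi_t\in L^\infty(0,T;V_{s_p}')$.
\item[(ii)] If $p=\frac d{d-1}$, so that $s_p=\frac{d+2}2$, then
$\varphi_t\in L^\infty(0,T;V_s')\cap L^r(0,T;V_{s_p}')$ for all $s>s_p$ and
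$2\leq r<\infty$.
\item[(iii)] If $d=3$ and $\frac32<p\leq2$, so that $s_p=\frac{p+6}{2p}$, then
$\varphi_t\in L^{2p/(2p-3)}(0,T;V_{s_p}')$.
\end{itemize}
\end{thm}

In \cite{CFG}, inequality \eqref{ei} is stated for almost every $t$. Its
validity for every $t$ was noted in \cite{FG1}, and here it comes directly
from the construction. The proof also shows that (H4) and the smoothness of
$\partial\Omega$ are needed only for (i)--(iii). For instance,
$F(s)=e^{s^2}$ is allowed in the following statement.

\begin{cor}\label{cor}
Let $\Omega$ be a bounded Lipschitz domain, and assume (H1)--(H3) and (H5).
Then, for all $u_0$, $\varphi_0$ and $T$ as in Theorem \ref{main}, there is a
weak solution satisfying \eqref{ei} for every $t\in[0,T]$.
\end{cor}

\section{Proof of Theorem \ref{main}}\label{proof}

For $x\in\overline\Omega$ and $s\in\R$, let
\[
G(x,s):=\frac{a(x)}2s^2+F(s),\qquad g(x,s):=\partial_sG(x,s)=a(x)s+F'(s).
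\]
We omit $x$ when these functions are composed with functions on $\Omega$.
Since $J$ is even,
\[
\cE(w)=\frac12\|u\|^2+\int_\Omega G(\varphi)-\frac12(K\varphi,\varphi).
\]
By (H2) we have $\partial_sg\geq c_0$, so $g(x,\cdot)$ has an increasing
inverse $\beta(x,\cdot):\R\to\R$. For $s=\beta(x,r)$ and $s'=\beta(x',r')$, the
inequality $c_0|s'-s|\leq|g(x',s')-g(x',s)|$ reads
\begin{equation}\label{beta}
c_0|\beta(x',r')-\beta(x,r)|\leq|r'-r|+|a(x')-a(x)|\,|\beta(x,r)|.
\end{equation}
Hence $\beta$ and $\partial_r\beta=1/(a+F''(\beta))>0$ are continuous on
$\overline\Omega\times\R$, and $\beta(\rho)\in H$ for all $\rho\in H$.

Let $X_n$ be the space of polynomials of degree at most $n$, restricted to
$\Omega$, and let $P_n$ be the orthogonal projector of $H$ onto $X_n$.

\begin{lem}\label{closure}
For every $y\in X_n$ there is exactly one $\rho=R_n(y)\in X_n$ with
$P_n\beta(\rho)=y$, and $R_n$ is of class $C^1$. Furthermore,
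\begin{equation}\label{minimal}
\int_\Omega G(\beta(\rho))\leq\int_\Omega G(\varphi)\qquad
\mbox{for all }\varphi\in H\mbox{ with }P_n\varphi=y.
\end{equation}
\end{lem}

\begin{proof}
The function $\Gamma(\rho):=\int_\Omega\int_0^{\rho(x)}\beta(x,r)\,dr\,dx$ is
$C^2$ on $X_n$. Its gradient is $P_n\beta(\rho)$, and its Hessian
$\psi\mapsto\int_\Omega\partial_r\beta(\rho)\psi^2$ is positive definite. Since
$\beta(x,r)\to\pm\infty$ as $r\to\pm\infty$, uniformly in $x$, for every $M$
there is $C_M$ with $\Gamma(\rho)\geq M\|\rho\|_{L^1}-C_M$. Taking
$M>\|y\|_{L^\infty}$, we see that the strictly convex function
$\Gamma-(y,\cdot)$ is coercive. So it has exactly one critical point $R_n(y)$,
and $R_n$ is $C^1$ by the inverse function theorem. Finally, $G(x,\cdot)$ is
convex and $g(\beta(\rho))=\rho\in X_n$, whence
\[
\int_\Omega G(\varphi)-\int_\Omega G(\beta(\rho))
\geq(\rho,\varphi-\beta(\rho))=(\rho,y-y)=0.\qedhere
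\]
\end{proof}

\paragraph{Step 1. The approximate problem.}
Choose increasing finite-dimensional spaces $W_n$ of divergence-free fields in
$C_0^\infty(\Omega)^d$ whose union is dense in $V_{div}$, and put
$Z_n:=W_n\times X_n$. Polynomials are dense in $V$, so $\bigcup_nZ_n$ is dense
in $\cV$ and in $\cH$. The operators $K_n:=P_nKP_n$ are self-adjoint on $H$
with norm at most $\|J\|_{L^1}$. Since $K$ is compact and $P_n\to I$ strongly,
\begin{equation}\label{Kn}
f_n\rightharpoonup f\mbox{ in }H\quad\Longrightarrow\quad
K_nf_n\to Kf\mbox{ in }H.
\end{equation}

The unknown is a curve $[u_n,y_n]$ in $Z_n$. It determines
\[
\rho_n:=R_n(y_n),\qquad\varphi_n:=\beta(\rho_n),\qquad
\mu_n:=\rho_n-K_n\varphi_n,
\]
and we write $w_n:=[u_n,\varphi_n]$ and $z_n:=[u_n,\mu_n]$. Note that
$z_n\in Z_n$, $P_n\varphi_n=y_n$ and $\rho_n=g(\varphi_n)$. We require that,
for all $\zeta=[v,\psi]\in Z_n$,
\begin{equation}\label{ap}
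(w_n(t),\zeta)+\int_0^t\big(\cA(z_n,\zeta)+\cB(w_n,z_n,\zeta)\big)d\tau
=(w_0,\zeta)+\int_0^t\langle h,v\rangle\,d\tau.
\end{equation}
As $(w_n,\zeta)=(u_n,v)+(y_n,\psi)$, this is the integral form of an ordinary
differential equation for $[u_n,y_n]$. Its right-hand side is the sum of an
autonomous vector field, which is $C^1$ by Lemma \ref{closure}, and a given
$L^2$ function of time. By the Cauchy-Lipschitz theorem it has a unique
maximal absolutely continuous solution, which exists on all of $[0,T]$ if it
stays bounded.

\paragraph{Step 2. The energy estimate.}
Let $\cE_n$ be the functional $\cE$ with $(K\varphi,\varphi)$ replaced by
$(K_n\varphi,\varphi)$. By the chain rule and the symmetry of $K_n$,
\[
\frac d{dt}\cE_n(w_n)=(u_n',u_n)+(\varphi_n',\rho_n-K_n\varphi_n)=(w_n',z_n).
\]
At $t=0$, equation \eqref{ap} says that $u_n(0)$ and $y_n(0)$ are the
orthogonal projections of $u_0$ and $\varphi_0$. Thus
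$\|u_n(0)\|\leq\|u_0\|$ and $P_n\varphi_n(0)=P_n\varphi_0$. The nonlocal term
of $\cE_n$ depends only on $P_n\varphi$, so \eqref{minimal} gives
$\cE_n(w_n(0))\leq\cE_n(w_0)$. We differentiate \eqref{ap}, take $\zeta=z_n$,
use $\cB(w_n,z_n,z_n)=0$ and integrate, to obtain
\begin{equation}\label{ein}
\cE_n(w_n(t))+\int_0^t\big(\nu\|\nabla u_n\|^2+\|\nabla\mu_n\|^2\big)d\tau
\leq\cE_n(w_0)+\int_0^t\langle h,u_n\rangle\,d\tau.
\end{equation}
Here $\cE_n(w_0)\to\cE(w_0)<\infty$ by \eqref{Kn}.

Set $\theta:=\|J\|_{L^1}/(2c_1)<1$. By (H3),
$\frac12(K_n\varphi_n,\varphi_n)\leq\theta c_1\|\varphi_n\|^2
\leq\theta\int_\Omega(F(\varphi_n)+c_2)$. Since $a\geq0$, it follows that
\[
\cE_n(w_n)\geq\frac12\|u_n\|^2
+(1-\theta)\int_\Omega\big(F(\varphi_n)+c_2\big)-c_2|\Omega|,
\]
where $F(\varphi_n)+c_2\geq c_1\varphi_n^2$. We absorb the last term of
\eqref{ein} by Young's inequality and find
\begin{equation}\label{est1}
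\|w_n(t)\|+\|F(\varphi_n(t))\|_{L^1}
+\int_0^t\big(\|\nabla u_n\|^2+\|\nabla\mu_n\|^2\big)d\tau\leq N.
\end{equation}
In particular, the solution exists on $[0,T]$. By (H4) and \eqref{est1},
\begin{equation}\label{est2}
\|\rho_n\|_{L^\infty(0,T;L^p(\Omega))}\leq N.
\end{equation}
This bounds the mean value of $\mu_n=\rho_n-K_n\varphi_n$. The
Poincar\'e-Wirtinger inequality then yields
\begin{equation}\label{est3}
\|z_n\|_{L^2(0,T;\cV)}\leq N.
\end{equation}

\paragraph{Step 3. Convergence.}
Fix $\zeta\in\bigcup_kZ_k$. Since $\zeta$ and $\nabla\zeta$ are bounded,
\eqref{Bbound}, \eqref{ap}, \eqref{est1} and \eqref{est3} show that the real
functions $t\mapsto(w_n(t),\zeta)$ are bounded in $H^1(0,T)$ for large $n$.
By the Ascoli-Arzel\`a theorem and a diagonal argument, along a subsequence
they converge uniformly for every such $\zeta$. In view of \eqref{est1} and
\eqref{est3}, there are then a bounded weakly continuous
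$w=[u,\varphi]:[0,T]\to\cH$ and $z=[u,\mu]\in L^2(0,T;\cV)$ such that, along a
further subsequence,
\begin{equation}\label{weakconv}
w_n(t)\rightharpoonup w(t)\mbox{ in }\cH\mbox{ for every }t\in[0,T],\qquad
z_n\rightharpoonup z\mbox{ in }L^2(0,T;\cV).
\end{equation}
The compactness of $\cH\hookrightarrow\cV'$, \eqref{Kn} and dominated
convergence give
\[
w_n\to w\mbox{ in }L^2(0,T;\cV'),\qquad
K_n\varphi_n\to K\varphi\mbox{ in }L^2(0,T;H).
\]
Hence $\rho_n\rightharpoonup\rho:=\mu+K\varphi$ in $L^2(0,T;H)$.

Now $\rho_n=g(\varphi_n)$ and $\rho=g(\beta(\rho))$, so (H2) implies
\begin{align}
&\|u_n-u\|^2+c_0\|\varphi_n-\beta(\rho)\|^2
\leq\|u_n-u\|^2+(\rho_n-\rho,\varphi_n-\beta(\rho))\nonumber\\
&\quad=(z_n-z,w_n-w)+(K_n\varphi_n-K\varphi,\varphi_n-\varphi)
+(\rho_n-\rho,\varphi-\beta(\rho)).\label{minty}
\end{align}
We integrate over $(0,T)$. The first term on the right contributes at most
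$N\|w_n-w\|_{L^2(0,T;\cV')}$, which tends to zero. The second tends to zero by
the strong convergence of $K_n\varphi_n$, and the third by the weak
convergence of $\rho_n$. Therefore $u_n\to u$ and $\varphi_n\to\beta(\rho)$
strongly in $L^2(\Omega\times(0,T))$. Comparing with \eqref{weakconv}, we get
$\varphi=\beta(\rho)$. That is,
\[
w_n\to w\mbox{ in }L^2(0,T;\cH),\qquad\rho=a\varphi+F'(\varphi).
\]

For fixed $\zeta\in\bigcup_kZ_k$, the form $\int_0^t\cB(\cdot,\cdot,\zeta)\,d\tau$
is bilinear and bounded on $L^2(0,T;\cH)\times L^2(0,T;\cV)$. Since $w_n$
converges strongly and $z_n$ weakly, we can let $n\to\infty$ in \eqref{ap}.
For all $t\in[0,T]$ and all such $\zeta=[v,\psi]$, this gives
\begin{equation}\label{lim}
(w(t),\zeta)+\int_0^t\big(\cA(z,\zeta)+\cB(w,z,\zeta)\big)d\tau
=(w_0,\zeta)+\int_0^t\langle h,v\rangle\,d\tau.
\end{equation}

The functional $\int_\Omega G(\cdot)$ is convex on $H$. It is lower
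semicontinuous by Fatou's lemma, because $G\geq-c_2$, and hence it is weakly
lower semicontinuous. By \eqref{Kn} and \eqref{weakconv}, we thus have
$\cE(w(t))\leq\liminf_n\cE_n(w_n(t))$ for every $t$. Taking the lower limit in
\eqref{ein} proves \eqref{ei}.

\paragraph{Step 4. Regularity of the limit.}
By Remark \ref{kernel}, $\rho=\mu+K\varphi\in L^2(0,T;V)$. Since
$\varphi=\beta(\rho)$, inequality \eqref{beta} gives, for a.e. $t$ and $x$,
\[
c_0|\varphi(x+e)-\varphi(x)|
\leq|\rho(x+e)-\rho(x)|+\|\nabla J\|_{L^1}|e||\varphi(x)|.
\]
By \eqref{transl}, $\varphi(t)\in V$ and
$\|\nabla\varphi\|\leq c(\|\nabla\rho\|+\|\varphi\|)$. This proves
\eqref{reg1}, and \eqref{GN} then gives
\begin{equation}\label{interp}
w\in L^{2q/d}(0,T;L^{\hat q}(\Omega)^{d+1}),\qquad d<q\leq\infty.
\end{equation}

Take $q=6$ if $d=3$, and any $q\in(2,\infty)$ if $d=2$. Then
$V\hookrightarrow L^q(\Omega)$, and \eqref{Bbound} and H\"older's inequality
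yield
\[
|\cB(w,z,\zeta)|\leq c\|w\|_{L^{\hat q}}\|z\|_{\cV}\|\zeta\|_{\cV},
\qquad\forall\zeta\in\cV.
\]
By \eqref{interp}, $\cB(w,z,\cdot)\in L^\sigma(0,T;\cV')$ with
$\sigma=2q/(q+d)$. This exponent equals $4/3$ if $d=3$, and it ranges over
$(1,2)$ if $d=2$. So \eqref{lim} extends by density to all $\zeta\in\cV$, and
it gives \eqref{reg2}, \eqref{wf} and $w(0)=w_0$. Hence $w$ is a weak solution.

\paragraph{Step 5. The assertions (i)--(iii).}
The bound \eqref{est2} passes to the weak limit $\rho$. Let $s\geq s_p$ and
$\psi\in V_s$. Since $s_p-2=d(\frac1p-\frac12)\geq0$, we have
$H^{s-2}(\Omega)\hookrightarrow L^{p'}(\Omega)$, where $p'$ is the exponent
conjugate to $p$. Therefore
\[
|(\nabla\rho,\nabla\psi)|=|(\rho,\Delta\psi)|\leq N\|\psi\|_{V_s}.
\]
If $H^{s-1}(\Omega)\hookrightarrow L^q(\Omega)$ for some $q\in(d,\infty]$, then
\eqref{wf1} gives
\[
|\langle\varphi_t,\psi\rangle|
\leq N\|\psi\|_{V_s}+\|u\|\|\varphi\|_{L^{\hat q}}\|\nabla\psi\|_{L^q}
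\leq N\big(1+\|\varphi\|_{L^{\hat q}}\big)\|\psi\|_{V_s}.
\]
Thus $\varphi_t\in L^{2q/d}(0,T;V_s')$ by \eqref{interp}. By the Sobolev
embedding theorem we may take
\begin{itemize}
\item $q=\infty$ if $s>\frac{d+2}2$, which covers (i) and the first part of (ii);
\item any $q\in(d,\infty)$ if $s=\frac{d+2}2$, which covers the second part of (ii);
\item $q=\frac{3p}{2p-3}$ if $d=3$, $p>\frac32$ and $s=s_p$, which covers (iii).
\end{itemize}
This proves the theorem.\qed

\begin{oss}
The functions $w_n$ do not depend on $T$. One more diagonal extraction
therefore gives a single solution on $[0,\infty)$ which has the stated
properties for every $T$.
\end{oss}

\section{Proof of Corollary \ref{cor}}

Steps 1--4 of Section \ref{proof} are valid on a bounded Lipschitz domain.
They use (H4) only to bound the mean value $\overline{\mu_n}$ of $\mu_n$ in
$L^2(0,T)$, on the way to \eqref{est3}. We recover this bound by the device of
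Kenmochi, Niezg\'odka and Paw\l ow \cite{KNP}, which is applied to singular
potentials in \cite{FG2}.

Taking $\zeta=[0,1]$ in \eqref{ap} shows that $\varphi_n(t)$ has the same mean
value $m$ as $\varphi_0$. For large $|s|$, uniformly in $x$, the number
$g(x,s)$ has the sign of $s-m$, and $|s-m|\geq1$. Hence
\[
|g(x,s)|\leq g(x,s)(s-m)+N\qquad\mbox{on }\overline\Omega\times\R.
\]
We insert $s=\varphi_n$ and integrate over $\Omega$. By \eqref{est1} and the
Poincar\'e-Wirtinger inequality,
\[
\|\rho_n\|_{L^1}\leq(\mu_n-\overline{\mu_n}+K_n\varphi_n,\varphi_n-m)+N
\leq N\big(1+\|\nabla\mu_n\|\big).
\]
So $|\overline{\mu_n}|\leq N(1+\|\nabla\mu_n\|)$, and \eqref{est3} follows from
\eqref{est1}. Steps 3 and 4 now apply without change.\qed

\end{document}
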